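\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}{Question}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cB{\mathcal{B}}
\def\cI{\mathcal{I}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}

\title{Linear extensions of sparse random graph orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of linear extensions of the random graph order with parameters $(n,p)$, for $p\to0$.
When $np$ converges, we prove that its exponential order is given by the Bethe entropy, as conjectured by Cantwell and Moore.
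This extends to general locally tree-like orders, and rests on the fact that belief propagation for linear extensions has a unique, globally attracting fixed point on every finite acyclic digraph.
When $np\to\infty$, we show that the logarithm of the number of linear extensions is $n\log(1/p)-\kappa n+o(n)$ for a constant $\kappa$.
Finally, we prove that this logarithm satisfies a central limit theorem whenever $n^2p\to\infty$, and we find the asymptotics of its variance.
The method of Alon, Bollob\'as, Brightwell and Janson for such central limit theorems requires $p$ to be of order at least $1/\log n$.
\end{abstract}

\section{Background}

\subsection{Random graph orders}

A \emph{DAG} is a simple graph whose edges are oriented without creating a directed cycle.
We write $uv$ for an arc from $u$ to $v$; then $u$ is a \emph{lower neighbour} of $v$, and $v$ is an \emph{upper neighbour} of $u$.
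A \emph{linear extension} of a finite DAG $D$ with vertex set $V$ is a bijection $\sigma:V\to\{1,\dots,|V|\}$ such that $\sigma(u)<\sigma(v)$ for every arc $uv$.
Their number $\ext(D)$ depends only on the partial order generated by $D$, and computing it is \#P-complete \cite{BW91}.
It is also a volume \cite{S86}: if $\cO(D)$ is the \emph{order polytope} of all $x\in[0,1]^V$ with $x_u\le x_v$ for every arc $uv$, then
\[
Z(D):=\mathrm{vol}\,\cO(D)=\ext(D)/|V|!\,.
\]

Let $p\in(0,1)$ and $q:=1-p$.
Let $G_{n,p}$ be the DAG on $[n]:=\{1,\dots,n\}$ in which each pair $i<j$ forms an arc $ij$ independently with probability $p$.
The partial order that it generates is the \emph{random graph order}.
Its width, height and dimension have been studied in many works (see e.g.\ \cite{BE84,AF89,BB97,GK25}), and it is a basic model in causal set theory \cite{BL15}.
We are interested in
\[
L_{n,p}:=\log\ext(G_{n,p}).
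\]
This quantity has a statistical meaning.
If $n$ items have an unknown ranking and each pair is compared with probability $p$, then $e^{L_{n,p}}$ is distributed as the number of rankings that remain possible.

\subsection{Previous results on linear extensions}

\subsubsection{Asymptotic normality through posts}

For fixed $p$, the fluctuations were found by Alon, Bollob\'as, Brightwell and Janson.

\begin{theorem}[\cite{ABBJ94}]\label{th:ABBJ}
Fix $p\in(0,1)$. There is a constant $\mu(p)$ such that $(L_{n,p}-\mu(p)n)/\sqrt n$ converges in distribution to a non-degenerate centered normal law.
\end{theorem}

The proof cuts the order at its \emph{posts}, that is at the elements comparable to all others, and this turns $L_{n,p}$ into a sum over independent blocks.
Bollob\'as and Brightwell \cite{BB97} extended the method to sequences $p\to0$ for which posts remain numerous.
They also showed that with high probability there is no post if $np^{-1}e^{-\pi^2/(3p)}\to0$.
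The method therefore stops at $p$ of order $1/\log n$.
At the other end, asymptotic normality is easy for $p=\lambda/n$ with $\lambda$ small, as noted in \cite{CM22}.
We know of no central limit theorem in between.

\subsubsection{The first moment}

A permutation $\sigma$ is a linear extension of $G_{n,p}$ with probability $q^{\inv(\sigma)}$, where $\inv$ counts inversions.
Hence $\E\ext(G_{n,p})=\prod_{k\le n}(1-q^k)/p$, the normalizing constant of the Mallows distribution.
Jensen's inequality, applied one vertex at a time, gives
\[
\log(1/p)-\gamma-o(1)\le\mu(p)\le\log(1/p)\qquad\text{as }p\to0,
\]
where $\gamma$ is Euler's constant.
These bounds are elementary and we claim no novelty for them.
To our knowledge, it was not known whether $\mu(p)-\log(1/p)$ converges.

\subsubsection{The Bethe prediction}

Cantwell and Moore \cite{CM22} proposed to estimate $Z(D)$ by belief propagation.
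A \emph{family of messages} $f$ consists of a positive probability density $f_{u\to v}$ on $(0,1)$ for each ordered pair of adjacent vertices. Set
\[
\chi_{u\to v}(t):=\int_0^tf_{u\to v}\ \text{ if $uv$ is an arc},\qquad
\chi_{u\to v}(t):=\int_t^1f_{u\to v}\ \text{ if $vu$ is an arc}.
\]
Writing $\partial u$ for the set of neighbours of $u$, the \emph{belief propagation operator} $\Phi$ is defined by
\begin{equation}\label{eq:BP}
(\Phi f)_{u\to v}(t)\ \propto\ \prod_{w\in\partial u\setminus\{v\}}\chi_{w\to u}(t).
\end{equation}
For a vertex $v$ and an arc $e=uv$, let
\[
z_v[f]:=\int_0^1\prod_{w\in\partial v}\chi_{w\to v}(t)\,dt,\qquad
z_e[f]:=\int_0^1\chi_{u\to v}(t)f_{v\to u}(t)\,dt .
\]
Thus $z_e[f]$ is the probability that a sample from $f_{u\to v}$ is smaller than an independent sample from $f_{v\to u}$.
The \emph{Bethe entropy} of a fixed point $f$ of $\Phi$ is
\begin{equation}\label{eq:Bethe}
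S(D):=\sum_v\log z_v[f]-\sum_e\log z_e[f].
\end{equation}
The Appendix checks that this agrees with the expression used in \cite{CM22}.

\begin{conjecture}[\cite{CM22}]\label{conj}
Fix $\lambda>0$. Then $\frac1n\E\log Z(G_{n,\lambda/n})$ and $\frac1nS(G_{n,\lambda/n})$ converge to the same constant.
\end{conjecture}

Cantwell and Moore also expect the Bethe entropy to be accurate on all sparse locally tree-like graphs, and they adopt the asymptotic normality of $\log Z(G_{n,\lambda/n})$ as a physical assumption.
The closest rigorous result that we know is due to Gamarnik and Ramanan \cite{GR19}.
They proved uniqueness of the Gibbs measure for the continuous hard-core model on regular trees, and deduced volume asymptotics for regular graphs of large girth.
On a bipartite graph, their polytope is a reflection of the order polytope of an order of height two.

\section{Overview of our results}

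We prove Conjecture~\ref{conj} and its extension to locally tree-like DAGs in Section~\ref{sec:res-tree}'s form, treat $np\to\infty$ in Section~\ref{sec:res-inter}, and give a central limit theorem for the whole sparse range in Section~\ref{sec:res-clt}.

\subsection{Notation}

The parameter $p$ depends on $n$, and we often write $G$ and $L$ for $G_{n,p}$ and $L_{n,p}$.
Distances, balls and trees in a DAG refer to the underlying undirected graph.
We let $N_v^-$, resp.\ $N_v^+$, be the number of directed paths that end, resp.\ start, at $v$, including the trivial one, and we set $N_v:=N_v^-+N_v^+$.
Note that
\begin{equation}\label{eq:N}
N_v^-=1+\sum_{u:\,uv\text{ arc}}N_u^-,\qquad N_u^+=1+\sum_{v:\,uv\text{ arc}}N_v^+ .
\end{equation}

A random connected rooted DAG $(\cT,o)$ is \emph{unimodular} if $\E\sum_vF(\cT,o,v)=\E\sum_vF(\cT,v,o)$ for every isomorphism-invariant measurable $F\ge0$.
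This identity is the \emph{mass transport principle} \cite{AL07}.
Finite DAGs $D_n$ \emph{converge locally in probability} to $(\cT,o)$ if for each $r$, the empirical distribution of their balls of radius $r$ converges in probability to the law of the ball of radius $r$ around $o$.
Such a limit is unimodular.

If $np\to\lambda\in(0,\infty)$, then $G_{n,p}$ converges locally in probability to the following tree $\cT_\lambda$ (see e.g.\ \cite[Chapter~2]{H24}).
Take a Galton--Watson tree with Poisson$(\lambda)$ offspring, give its vertices i.i.d.\ uniform labels, and orient each edge towards the larger label.

\subsection{The Bethe formula in the tree-like regime}\label{sec:res-tree}

Our first result shows that $S(D)$ is well defined, however many cycles $D$ has.

\begin{theorem}\label{th:unique}
Let $D$ be a finite DAG. Then $\Phi$ has a unique fixed point $f$.
For every family of messages $g$, each $(\Phi^kg)_{u\to v}$ converges uniformly to $f_{u\to v}$ as $k\to\infty$.
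The same holds almost surely on a unimodular random DAG with $\E N_o<\infty$.
\end{theorem}

We write $z_v$ and $z_e$ for the values of $z_v[f]$ and $z_e[f]$ at this fixed point.

\begin{theorem}\label{th:Bethe}
For each $n$, let $D_n$ be a random or deterministic DAG on $n$ vertices, and let $o_n$ be a uniform vertex.
Suppose that $D_n$ converges locally in probability to a tree $(\cT,o)$, and that $N_{o_n}$ is uniformly integrable.
Then $\frac1n\log Z(D_n)$ and $\frac1nS(D_n)$ both converge in $L^1$ to
\[
s(\cT):=\E\Big[\log z_o-\frac12\sum_{e\ni o}\log z_e\Big].
\]
\end{theorem}

By compactness, $\log Z(D_n)=S(D_n)+o(n)$ whenever the $D_n$ have bounded degrees, bounded height and diverging girth.
Writing $s(\lambda):=s(\cT_\lambda)$, we also obtain Conjecture~\ref{conj}.

\begin{corollary}\label{cor:CM}
If $np\to\lambda\in(0,\infty)$, then $\frac1n(L_{n,p}-\log n!)$ and $\frac1nS(G_{n,p})$ converge in $L^1$ to $s(\lambda)$.
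\end{corollary}

The proofs are in Section~\ref{sec:tree}.
Since $\Phi$ is monotone, it has a smallest and a largest fixed point.
At any fixed point, the derivative of the one-vertex marginals is the divergence of a flow along the arcs.
This forces the mean positions of the vertices to average to $1/2$, so the two extreme fixed points coincide.

We then combine monotonicity with an interpolation, as Dembo and Montanari \cite{DM10} did for the Ising model.
The limit is identified through random lifts.
Their link with the Bethe entropy is due to Vontobel \cite{V13}, and we exploit it with the cavity scheme of \cite{ASS03}.

\subsection{The linear term in the intermediate regime}\label{sec:res-inter}

\begin{theorem}\label{th:kappa}
There is a constant $\kappa\in[0,\gamma]$ such that, if $p\to0$ and $np\to\infty$, then
\[
L_{n,p}/n-\log(1/p)\longrightarrow-\kappa\qquad\text{in }L^1 .
\]
In particular $\mu(p)=\log(1/p)-\kappa+o(1)$ as $p\to0$.
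Moreover, for every $\lambda\ge2$:
\begin{equation}\label{eq:kappa}
0\le\big(1-\log\lambda-s(\lambda)\big)-\kappa\le\frac{8\log\lambda+3}{\lambda}.
\end{equation}
\end{theorem}

Thus $\kappa$ is determined by belief propagation on $\cT_\lambda$, with an explicit error.
The proof, in Section~\ref{sec:inter}, cuts $[n]$ into intervals of length $\lambda/p$, to which Corollary~\ref{cor:CM} applies.
Cuts of this kind, controlled by displacement estimates, were used for Mallows permutations in \cite{BP15,D24}.
Here we measure the cost of the cuts by a conditional entropy.

\subsection{Asymptotic normality in all sparse regimes}\label{sec:res-clt}

\begin{theorem}\label{th:CLT}
Suppose that $p\to0$ and $n^2p\to\infty$. Then we have the convergence in distribution
\[
\frac{L_{n,p}-\E L_{n,p}}{\sqrt{\Var L_{n,p}}}\longrightarrow\mathcal N(0,1).
\]
If $np\to0$, then $\Var L_{n,p}\sim\frac12(\log2)^2n^2p$.
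If $np\to\lambda\in(0,\infty]$, then $\Var L_{n,p}\sim\nu_\lambda n$ for a constant $\nu_\lambda\in(0,\infty)$, and $\nu_\infty=\lim_{\lambda\to\infty}\nu_\lambda$.
\end{theorem}

The condition $n^2p\to\infty$ is necessary.
If $n^2p$ converges, then $G_{n,p}$ is a matching with high probability, and $(\log n!-L_{n,p})/\log2$ is asymptotically Poisson.

Theorem~\ref{th:CLT} is proved in Section~\ref{sec:clt}.
As in \cite{KL96}, we use a martingale and show that the cost of adding one arc is essentially local.
For bounded $np$ this follows from Theorem~\ref{th:unique}.
For $np\to\infty$ we use a sum rule instead: by Theorem~\ref{th:kappa} and convexity, $p$ times the total expected cost of all pairs is $(1+o(1))n$, both before and after cutting $[n]$ into long intervals.
Cutting amounts to revealing information, so the equality of the two totals forces most individual costs to be nearly unchanged.
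Differentiating a conditional entropy in this way is familiar from the area theorem of coding theory \cite{MMU08}.

\subsection{Open questions}

\begin{question}
Do the constants $\kappa$ and $\nu_\infty$ have closed forms?
\end{question}

\begin{question}
Our proof of Theorem~\ref{th:unique} gives no rate. Do $O(\log n)$ iterations suffice on $G_{n,\lambda/n}$, as observed in \cite{CM22}?
\end{question}

\begin{question}
Does $\frac1n\log Z(D_n)$ still converge in Theorem~\ref{th:Bethe} if the local limit is not a tree?
\end{question}

\section{Preliminary results on messages}

In this section, $D$ is a possibly infinite DAG in which every $N_v$ is finite.
For positive densities, write $f\preceq g$ if $g/f$ is nondecreasing.
Families of messages are compared coordinatewise.

\begin{lemma}\label{lem:mono}
If $f\preceq g$ are densities, then $\int_0^tg/\int_0^tf$ and $\int_t^1g/\int_t^1f$ are nondecreasing in $t$, and $\int_0^tg\le\int_0^tf$.
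Consequently, $\Phi$ preserves the order $\preceq$.
\end{lemma}

\begin{proof}
The two ratios are the $f$-averages of $g/f$ over $(0,t)$ and $(t,1)$, and the first one equals $1$ at $t=1$.
The last claim follows from \eqref{eq:BP}, since a product of positive nondecreasing functions is nondecreasing.
\end{proof}

Say that a density $f_{u\to v}$ is \emph{tame} if
\[
\text{(T1) }\ t^{1-N_u^-}f_{u\to v}(t)\text{ is nonincreasing},\qquad
\text{(T2) }\ (1-t)^{1-N_u^+}f_{u\to v}(t)\text{ is nondecreasing}.
\]
A tame density is positive. The tame families are those with $f^-\preceq f\preceq f^+$, where
\[
f^+_{u\to v}(t):=N_u^-\,t^{N_u^--1},\qquad f^-_{u\to v}(t):=N_u^+(1-t)^{N_u^+-1}.
\]

\begin{lemma}\label{lem:tame}
If $f_{w\to u}$ satisfies (T1) for every lower neighbour $w\ne v$ of $u$, then $(\Phi f)_{u\to v}$ satisfies (T1).
The same holds for (T2) and upper neighbours.
This remains true for densities that may vanish, provided that \eqref{eq:BP} can be normalized.
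\end{lemma}

\begin{proof}
For a lower neighbour $w\neq v$, the function $t^{-N_w^-}\chi_{w\to u}(t)=\int_0^1t^{1-N_w^-}f_{w\to u}(ty)\,dy$ is nonincreasing.
For an upper neighbour, $\chi_{w\to u}$ is nonincreasing.
Multiply these functions and use \eqref{eq:N}. The case of (T2) is symmetric.
\end{proof}

So $\Phi$ preserves tameness, and by induction $(\Phi^kg)_{u\to v}$ is tame for all $g$ and all $k\ge N_u$.
A tame message satisfies
\begin{equation}\label{eq:tame}
t\,f_{u\to v}(t)\le N_u^-\int_0^tf_{u\to v},\qquad \int_0^tf_{u\to v}\ge t^{N_u^-},
\end{equation}
as well as the symmetric inequalities. In particular $f_{u\to v}\le N_u$.
Restricting the integral that defines $z_v[f]$ to $[\frac14,\frac34]$, and asking the two samples in $z_e[f]$ to fall on either side of $\frac12$, we get for tame $f$ and $e=uv$:
\begin{equation}\label{eq:zbounds}
4^{-N_v}\le z_v[f]\le1,\qquad 2^{-N_u^--N_v^+}\le z_e[f]\le1 .
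\end{equation}
The true cost of an arc obeys the same bound. For an arc $e=uv$ of a finite DAG, define
\[
\pi_e(D):=Z(D)/Z(D\setminus e).
\]
This is the probability that $x_u\le x_v$ for $x$ uniform in $\cO(D\setminus e)$.

\begin{lemma}\label{lem:cost}
We have $2^{-N_u^--N_v^+}\le\pi_e(D)\le1$.
\end{lemma}

\begin{proof}
Replace $x_w$ by $x_w/2$ if there is a directed path from $w$ to $u$, and by $(1+x_w)/2$ if there is one from $v$ to $w$.
These two sets of vertices are disjoint, and have sizes at most $N_u^-$ and $N_v^+$.
The resulting affine map sends $\cO(D\setminus e)$ into $\cO(D)$, with Jacobian at least $2^{-N_u^--N_v^+}$.
\end{proof}

Finally, \eqref{eq:N} shows that for every finite set $B$ of vertices:
\begin{equation}\label{eq:sumN}
\sum_{uv\text{ arc},\ u,v\in B}(N_u^-+N_v^+)\le\sum_{v\in B}N_v .
\end{equation}

\section{The tree-like regime: uniqueness and the Bethe formula}\label{sec:tree}

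\subsection{A conservation law}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
In the unimodular case, every $N_v$ is almost surely finite, by mass transport.

By Lemmas~\ref{lem:mono} and~\ref{lem:tame}, $\Phi^kf^+$ is tame and decreases with $k$.
The distribution functions of its messages are monotone in $k$ and $N_u$-Lipschitz, so they converge uniformly.
The normalizing constants in \eqref{eq:BP} are at least $4^{-N_u}$, so the densities also converge uniformly, to a tame fixed point $f^\top$.
Likewise $\Phi^kf^-$ increases to a tame fixed point $f^\bot\preceq f^\top$.

Let $f$ be any tame fixed point.
Let $b_v:=z_v[f]^{-1}\prod_{w\in\partial v}\chi_{w\to v}$, and let $m_v$ be the mean of this density.
If $e$ joins $u$ and $v$, in either direction, then $b_v=\chi_{u\to v}f_{v\to u}/z_e[f]$.
Setting $J_e:=f_{u\to v}f_{v\to u}/z_e[f]$ and differentiating the product that defines $b_v$, we obtain
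\[
b_v'=\sum_{e\text{ entering }v}J_e-\sum_{e\text{ leaving }v}J_e .
\]
Multiply by $t(1-t)$ and integrate by parts. With $A_e:=\int_0^1t(1-t)J_e(t)\,dt\ge0$, this gives
\begin{equation}\label{eq:conservation}
2m_v-1=\sum_{e\text{ entering }v}A_e-\sum_{e\text{ leaving }v}A_e .
\end{equation}
If $D$ is finite, we deduce that $\sum_vm_v=|V|/2$.
In the unimodular case, take $f\in\{f^\bot,f^\top\}$; both are isomorphism-invariant functions of the DAG.
For $e=uv$, \eqref{eq:tame} gives $tJ_e(t)\le N_u^-b_v(t)$, hence $A_e\le N_u^-$.
At $v=o$, the first sum in \eqref{eq:conservation} is thus at most $N_o^-$, which is integrable.
By mass transport the two sums have the same finite expectation, so $\E m_o=1/2$.

Now $b_v^\bot\preceq b_v^\top$. Hence $m_v^\bot\le m_v^\top$, with equality only if $b_v^\bot=b_v^\top$.
We have just seen that the two means have the same average, so $b_v^\bot=b_v^\top$ for all $v$.
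(In the unimodular case this holds a.s.\ at the root, and thus at every vertex.)
The product over $w\in\partial v$ of the nondecreasing functions $\chi^\top_{w\to v}/\chi^\bot_{w\to v}$ is then constant, so each of them is constant.
Each tends to $1$ at one end of $(0,1)$. Therefore $f^\bot=f^\top=:f$.

Finally, let $g$ be any family, and fix $j$ and a pair $u\to v$.
For large $k$, the finitely many messages of $\Phi^kg$ that determine $(\Phi^{j+k}g)_{u\to v}$ are tame.
This message then lies between $(\Phi^jf^-)_{u\to v}$ and $(\Phi^jf^+)_{u\to v}$.
So the distribution functions of $\Phi^kg$ converge uniformly to those of $f$, and by \eqref{eq:BP} the densities do too.
\end{proof}

\subsection{Boundary conditions}

The \emph{$R$-neighbourhood} of an arc $e$ is the subgraph induced by the vertices at distance at most $R$ from an end of $e$.
For $r<R$, say that $e$ is \emph{$(r,R)$-good} if its $(R+1)$-neighbourhood is a tree, and every directed path that starts or ends at distance at most $r$ from $e$ stays at distance less than $R$.

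\begin{lemma}\label{lem:sandwich}
Let $F$ be a set of $(r,R)$-good arcs of a finite DAG $D$, with disjoint $(R+1)$-neighbourhoods, and let $x$ be uniform in $\cO(D\setminus F)$.
Condition on the coordinates at distance more than $R$ from all arcs of $F$.
Then the coordinates at the ends of these arcs are independent.
If an arc of $F$ joins $u$ and $v$, in either direction, then the density of $x_u$ lies between $(\Phi^rf^-)_{u\to v}$ and $(\Phi^rf^+)_{u\to v}$ for $\preceq$.
\end{lemma}

\begin{proof}
In $D\setminus F$, the unconditioned vertices form $2|F|$ trees with no arcs between them, rooted at the ends of the arcs of $F$.
The conditioning only confines each vertex of depth $R$ to an interval. This gives the independence.

Integrating from the leaves upwards, the density at a root is computed by the recursion \eqref{eq:BP}, in which each vertex of depth $R$ sends the uniform density on its interval.
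Directed paths to or from a vertex of depth $r$ never reach depth $R$.
By Lemma~\ref{lem:tame} and induction along these paths, the messages sent from depth $r$ are tame.
We conclude by applying Lemma~\ref{lem:mono} $r$ times.
\end{proof}

Given parameters $K,\eta,r,R$, say that an arc $e$ is \emph{regular} if:
\begin{itemize}
\item it is $(r,R)$-good, and both of its ends satisfy $N\le K$;
\item in both directions along $e$, the distribution functions of $\Phi^rf^-$ and $\Phi^rf^+$ differ by at most $\eta$.
\end{itemize}
Regularity depends only on the $(R+1)$-neighbourhood of $e$, and so does $z_e[\Phi^rf^+]$ when $e$ is regular.
The fixed point lies between $\Phi^rf^-$ and $\Phi^rf^+$.
Hence, by Lemma~\ref{lem:sandwich}, both $z_e$ and $\pi_e$ are within $2\eta$ of $z_e[\Phi^rf^+]$ when $e$ is regular.
All three numbers are at least $4^{-K}$, so
\begin{equation}\label{eq:regular}
\big|\log z_e-\log z_e[\Phi^rf^+]\big|\le2\cdot4^K\eta,\qquad
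\big|\log\pi_e-\log z_e[\Phi^rf^+]\big|\le2\cdot4^K\eta .
\end{equation}
Call a vertex $v$ regular if all its arcs are. In that case, similarly, $|\log z_v-\log z_v[\Phi^rf^+]|\le K4^K\eta$.

On a unimodular tree with $\E N_o<\infty$, Theorem~\ref{th:unique} shows that the root is regular with probability as close to $1$ as we wish.
For this, choose $K$ large, then $\eta>0$ arbitrarily, then $r$ large, then $R$ large.

\subsection{Interpolation and random lifts}

\begin{proof}[Proof of Theorem~\ref{th:Bethe}]
By Fatou's lemma, $\E N_o<\infty$.
By \eqref{eq:N}, \eqref{eq:zbounds} and mass transport, $\log z_o$ and $\sum_{e\ni o}\log z_e$ are integrable.
Set $a(\cT):=\frac12\E\sum_{e\ni o}\log z_e$ and $\Lambda(D):=\sum_e\log\pi_e(D)$.

\paragraph{Local sums:}
We first show that $S(D_n)/n\to s(\cT)$ and $\Lambda(D_n)/n\to a(\cT)$ in $L^1$.
Write both as sums over vertices, by sharing the term of each arc equally between its ends.
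Fix $\eps>0$. Choose the parameters so that $K4^K\eta\le\eps$ and $o$ is regular with probability at least $1-\eps$.

At a regular vertex, by \eqref{eq:regular}, each summand is within $O(\eps)$ of a bounded function of the ball of radius $R+2$.
By local convergence, the regular vertices therefore contribute
\[
\E\Big[\mathbf 1_{o\text{ regular}}\Big(\log z_o-\frac12\sum_{e\ni o}\log z_e\Big)\Big]
\qquad\text{and}\qquad
\E\Big[\mathbf 1_{o\text{ regular}}\,\frac12\sum_{e\ni o}\log z_e\Big]
\]
to the two averages, up to an error that is $O(\eps)+o(1)$ in $L^1$.
These expectations tend to $s(\cT)$ and $a(\cT)$ as $\eps\to0$.

Let $B$ consist of the irregular vertices and their neighbours.
By \eqref{eq:zbounds}, Lemma~\ref{lem:cost} and \eqref{eq:sumN}, the irregular vertices contribute $O(\frac1n\sum_{v\in B}N_v)$.
Their expected proportion is at most $\eps+o(1)$, and $|B|\le\sum_{v\text{ irregular}}N_v$.
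Using uniform integrability twice, $\E|B|/n$ and then $\frac1n\E\sum_{v\in B}N_v$ tend to $0$ as $n\to\infty$ and then $\eps\to0$.
This proves the claim.

\paragraph{Interpolation:}
Let $D^\theta$ be obtained from $D$ by keeping each arc independently with probability $\theta$.
Differentiating $\E\log Z(D^\theta)$ in $\theta$ gives, for fixed $D$:
\[
\log Z(D)=\int_0^1\theta^{-1}\,\E\Lambda(D^\theta)\,d\theta,\qquad\text{where}\quad\theta^{-1}|\E\Lambda(D^\theta)|\le\sum_vN_v .
\]
The DAGs $D_n^\theta$ satisfy the hypotheses of the theorem, with limit the component $\cT^\theta$ of the root.
By the first step and dominated convergence,
\begin{equation}\label{eq:interp}
\frac1n\log Z(D_n)\longrightarrow I(\cT):=\int_0^1\theta^{-1}a(\cT^\theta)\,d\theta\qquad\text{in }L^1 .
\end{equation}
It remains to show that $I(\cT)=s(\cT)$.

\paragraph{Random lifts:}
Fix a finite DAG $D$ with vertex set $V$.
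Its random $M$-lift $D^{[M]}$ has vertex set $V\times[M]$.
For each arc $e=uv$ of $D$, it has arcs from $(u,i)$ to $(v,\tau_e(i))$ for $i\in[M]$, where the $\tau_e$ are independent uniform permutations of $[M]$.
We claim that
\begin{equation}\label{eq:lift}
\frac1M\,\E\log Z(D^{[M]})\longrightarrow S(D)\qquad\text{as }M\to\infty .
\end{equation}

Construct $D^{[M+1]}$ from $D^{[M]}$ as follows.
Add the vertices $(v,M+1)$, and for each arc $e=uv$ choose $i_e$ uniformly in $[M+1]$.
If $i_e=M+1$, join $(u,M+1)$ to $(v,M+1)$.
Otherwise, delete the arc from $(u,i_e)$ to $(v,\tau_e(i_e))$, then join $(u,i_e)$ to $(v,M+1)$ and $(u,M+1)$ to $(v,\tau_e(i_e))$.
The result has the right law.
Lifting preserves the numbers $N_v^\pm$, so by Lemma~\ref{lem:cost} the increment of $\log Z$ is bounded by a constant depending only on $D$.

Let $D'$ be $D^{[M]}$ minus the deleted arcs. Fix $r$ and set $R:=r+|V|$.
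With probability $1-O(1/M)$, all $i_e$ are at most $M$, and the deleted arcs are $(r,R)$-good with disjoint $(R+1)$-neighbourhoods.
Moreover, the messages $\Phi^rf^\pm$ of the lift are copies of those of $D$.
Apply Lemma~\ref{lem:sandwich}, let $r\to\infty$, and use Theorem~\ref{th:unique} for $D$.
Under the uniform law on $\cO(D')$, the ends of the deleted arcs are thus asymptotically independent, and their laws are the fixed-point messages of $D$.
Hence, in probability,
\[
Z(D^{[M]})/Z(D')\longrightarrow\prod_ez_e,\qquad Z(D^{[M+1]})/Z(D')\longrightarrow\prod_vz_v .
\]
The expected increment of $\log Z$ therefore tends to $S(D)$, which proves \eqref{eq:lift}.

Now choose $M_n$ such that the two sides of \eqref{eq:lift} differ by at most $1$ at $M=M_n$, for every DAG on $n$ vertices.
A ball that is a tree lifts to isomorphic balls, so $D_n^{[M_n]}$ also converges locally in probability to $\cT$.
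The law of $N$ at a uniform vertex is unchanged.
Applying \eqref{eq:interp} to these lifts, which have $nM_n$ vertices, gives $\E S(D_n)/n\to I(\cT)$.
By the first step, $I(\cT)=s(\cT)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CM}]
Counting directed paths by length gives
\[
\E N_{o_n}^\pm=\frac1n\sum_{k\ge0}\binom n{k+1}p^k\longrightarrow\sum_{k\ge0}\frac{\lambda^k}{(k+1)!}=\E N_o^\pm .
\]
In particular $N_o$ is a.s.\ finite, so local convergence implies that $N_{o_n}$ converges in distribution to $N_o$.
As the means converge too, $N_{o_n}$ is uniformly integrable, and Theorem~\ref{th:Bethe} applies.
\end{proof}

\section{The intermediate regime: entropy of a hidden ranking}\label{sec:inter}

From now on $p\le1/2$ and $n\ge2$. We write $C$ for absolute constants, and set
\[
h_n(p):=\E L_{n,p},\qquad W:=\min(n,n^2p).
\]
The letter $e$ now runs over all pairs $ij$ with $i<j$, whether or not they are arcs of $G$.
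The \emph{cost} of $e$ is
\[
\ell_e:=\log\ext(G\setminus e)-\log\ext(G\cup e)=-\log\pi_e,\qquad\text{where }\pi_e:=\pi_e(G\cup e).
\]
It depends only on $G\setminus e$, and $h_n'(p)=-\sum_e\E\ell_e$.

\subsection{The hidden ranking}

Let $\rho$ be a uniform permutation of $[n]$, independent of $G$.
Let $D$ be the DAG in which $uv$ is an arc if and only if $\rho(u)\rho(v)$ is an arc of $G$.
The undirected graph underlying $D$ is independent of $\rho$, and its edges are oriented according to $\rho$.
So given $D$, the ranking $\rho$ is a uniform linear extension of $D$.
Writing $H$ for Shannon entropy, we get $h_n(p)=H(\rho\mid D)$.

Let $D_{uv}$ be $D$ with any arc between $u$ and $v$ removed, and let $T_{uv}$ be the sign of $\rho(v)-\rho(u)$.
Given $D_{uv}$, the ranking $\rho$ is again a uniform linear extension.
Hence, for the pair $e$ with ends $\rho(u)$ and $\rho(v)$, the number $\pi_e$ is the conditional probability, given $D_{uv}$, of the value that $T_{uv}$ actually takes.
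Summing over $\{u,v\}$ yields
\begin{equation}\label{eq:Bayes}
\sum_e\E\ell_e^k=\sum_e\E\Big[\pi_e\log^k\frac1{\pi_e}+(1-\pi_e)\log^k\frac1{1-\pi_e}\Big]\qquad(k\ge1).
\end{equation}
For $k=1$ this equals $\sum_{u<v}H(T_{uv}\mid D_{uv})$.
It is nonincreasing in $p$, since $D_{uv}$ for a smaller $p$ can be obtained by independent thinning.
Therefore \emph{$h_n$ is convex}.

\begin{lemma}\label{lem:moments}
Given $G$, let $\sigma$ be a uniform linear extension of $G$. Then:
\begin{enumerate}
\item[(a)] $-n\le h_n(p)-\sum_{k\le n}\log\min(k,1/p)\le0$; in particular $|h_n(p)-n\log(1/p)|\le n+1/p$;
\item[(b)] $\E\sum_i|\sigma(i)-i|\le8n/p$;
\item[(c)] $p\sum_e\E\ell_e^k\le CW$ for $k\in\{1,2,4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a fixed linear extension of $G[\{1,\dots,k-1\}]$.
The number $Q$ of positions at which $k$ can be inserted is distributed as $\min(k,\Gamma)$, where $\Gamma\ge1$ is geometric with parameter $p$.
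Inserting $k$ multiplies the number of linear extensions by the average of $Q$ over all of them.
Jensen's inequality, used in both directions, gives
\begin{equation}\label{eq:Jensen}
\E\log Q\le h_k(p)-h_{k-1}(p)\le\log\E Q .
\end{equation}
With $M:=\min(k,1/p)$ we have $\E Q\le M$, and $\P(Q<Me^{-t})\le pMe^{-t}\le e^{-t}$ for $t\geq0$.
Hence $\E\log Q\ge\log M-1$.
For the last claim, use $\sum_{k\le1/p}\log\frac1{kp}\le1/p$.

(b) By convexity and (a):
\begin{equation}\label{eq:first}
p\sum_e\E\ell_e\le2\big(h_n(p/2)-h_n(p)\big)\le2(1+\log2)n\le4n .
\end{equation}
Write $\P_G$ and $\E_G$ for probability and expectation given $G$.
For $e=ij$ we have $\P_G(\sigma(i)>\sigma(j))=\mathbf 1_{e\notin G}(1-\pi_e)\le\ell_e$, so $\E\inv(\sigma)\le4n/p$.
We conclude with the Diaconis--Graham inequality $\sum_i|\sigma(i)-i|\le2\inv(\sigma)$ \cite{DG77}.

(c) The bracket in \eqref{eq:Bayes} is bounded, which gives the bound $Cn^2p$.
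By \eqref{eq:first} and $\ell^2\le\ell+\ell^4$, it remains to prove the bound $Cn$ for $k=4$.
In that case the bracket is at most $C\sqrt{1-\pi_e}$.
Since $\pi_e$ is independent of the event $\{e\notin G\}$, which has probability at least $1/2$:
\begin{equation}\label{eq:fourth}
\sum_e\E\ell_e^4\le C\,\E\sum_{i<j}\sqrt{\P_G(\sigma(i)>\sigma(j))}
\le C\,\E\sum_{i\ne j}\sqrt{\P_G\big(|\sigma(i)-i|\ge|i-j|/2\big)} .
\end{equation}
By Stanley's theorem \cite{S81}, the sequence $(\P_G(\sigma(i)=k))_k$ is log-concave, and its support is an interval.
So the tail $t(k):=\P_G(\sigma(i)-i\ge k)$ is log-concave too.
Set $d_i:=1+\lceil3\E_G|\sigma(i)-i|\rceil$.
Markov's inequality gives $t(-d_i)\ge2/3$ and $t(d_i)\le1/3$, hence $t((2l+1)d_i)\le2^{-l}$ for all integers $l\ge0$.
The lower tail is treated in the same way.
The right-hand side of \eqref{eq:fourth} is thus at most $C\,\E\sum_id_i$, which is at most $Cn/p$ by (b).
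\end{proof}

\subsection{Cutting into intervals}

Let $\cB$ be a partition of $[n]$ into intervals, numbered from left to right.
Let $Y_v$ be the number of the interval that contains $\rho(v)$, and $Y:=(Y_v)_v$.
Given $D$ and $Y$, the ranking $\rho$ is made of independent uniform linear extensions of the subgraphs induced by the level sets of $Y$. Therefore
\begin{equation}\label{eq:chain}
h_n(p)=\sum_{B\in\cB}h_{|B|}(p)+H(Y\mid D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:kappa}]
Fix $\lambda\ge2$ and let $m:=\lceil\lambda/p\rceil$, so that $m=o(n)$.
For $a\in[m]$, cut $[n]$ between $k$ and $k+1$ whenever $k\equiv a\pmod m$.
Let $\rho'$ be a copy of $\rho$ that is conditionally independent of it given $D$, and define $Y'$ from $\rho'$.
Given $G$, the permutation $\rho'\circ\rho^{-1}$ is a uniform linear extension of $G$.
The average of $|Y_v-Y_v'|$ over $a$ is $|\rho(v)-\rho'(v)|/m$.
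By Lemma~\ref{lem:moments}(b), we can thus fix $a$ such that
\[
\sum_v\E|Y_v-Y'_v|\le\frac{8n}{mp}\le\frac{8n}\lambda .
\]
Comparison with the law proportional to $\lambda^{-|k|}$ on $\mathbb Z$ shows that every integer-valued variable $X$ satisfies
$H(X)\le\E|X|\log\lambda+\log\frac{\lambda+1}{\lambda-1}\le\E|X|\log\lambda+3/\lambda$.
Hence
\[
H(Y\mid D)=H(Y\mid D,Y')\le\sum_vH(Y_v-Y_v')\le n\delta_\lambda,\qquad\text{where }\delta_\lambda:=\frac{8\log\lambda+3}\lambda .
\]
Set $\bar h_k:=h_k(p)/k-\log(1/p)$.
At most two intervals are shorter than $m$, and $k|\bar h_k|\le2m$ for $k\le m$ by Lemma~\ref{lem:moments}(a).
So \eqref{eq:chain} gives
\[
-O(m/n)\le\bar h_n-\bar h_m\le\delta_\lambda+O(m/n).
\]
By Corollary~\ref{cor:CM} and Stirling's formula, $\bar h_m\to s(\lambda)+\log\lambda-1$.
All limit points of $\bar h_n$ therefore lie in $s(\lambda)+\log\lambda-1+[0,\delta_\lambda]$, for every $\lambda\ge2$.
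Since $\delta_\lambda\to0$, the sequence $\bar h_n$ converges to a limit $-\kappa$ that does not depend on the sequence $p$, and \eqref{eq:kappa} holds.

Lemma~\ref{lem:moments}(a) gives $\kappa\ge0$.
If $p\to0$ and $kp\to\infty$, then $\E\log(pQ)\to-\gamma$, the mean logarithm of a standard exponential variable.
So \eqref{eq:Jensen} gives $\kappa\le\gamma$.
The Efron--Stein inequality and Lemma~\ref{lem:moments}(c) give
\begin{equation}\label{eq:ES}
\Var L\le pq\sum_e\E\ell_e^2\le CW,
\end{equation}
and the convergence in $L^1$ follows.
By \eqref{eq:ES} and Theorem~\ref{th:ABBJ}, $h_n(p)/n\to\mu(p)$ for fixed $p$.
The claim on $\mu(p)$ follows by letting $n$ grow fast enough as $p\to0$.
\end{proof}

\begin{corollary}[Sum rule]\label{cor:sumrule}
For every $\eps>0$ there is $\lambda_0$ such that, whenever $p\le1/\lambda_0$ and $np\ge\lambda_0$:
\[
\Big|\frac pn\sum_e\E\ell_e-1\Big|\le\eps .
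\]
\end{corollary}

\begin{proof}
For $\delta\in(0,1)$, convexity gives
\[
\frac{h_n(p)-h_n((1+\delta)p)}{\delta n}\le\frac pn\sum_e\E\ell_e\le\frac{h_n((1-\delta)p)-h_n(p)}{\delta n}.
\]
Along any sequence with $p\to0$ and $np\to\infty$, Theorem~\ref{th:kappa} shows that the two bounds tend to $\log(1+\delta)/\delta$ and $-\log(1-\delta)/\delta$. Let $\delta\to0$.
\end{proof}

\subsection{Stability of costs}

If $e$ lies inside an interval $B\in\cB$, let $\ell_e^\cB$ be its cost in $G[B]$. Otherwise let $\ell_e^\cB:=0$.
Set $\Delta_e:=\ell_e-\ell_e^\cB$ and $\psi(x):=e^{-x}-1+x$, and note that $\psi(x)\ge\frac13\min(x^2,|x|)$.

\begin{lemma}\label{lem:info}
Let $\cI$ be either the set of all pairs, or the set of pairs that lie inside an interval of $\cB$. Then
\[
\sum_{e\in\cI}\E\Delta_e\ge\sum_{e\in\cI}\E\psi(\Delta_e)\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $\{u,v\}$, and let $e$ be the pair with ends $\rho(u)$ and $\rho(v)$.
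Then $\exp(-\ell_e^\cB)$ is the conditional probability, given $D_{uv}$ and $Y$, of the value that $T_{uv}$ actually takes.
Therefore
\[
\E\big[\exp(-\Delta_e)\mid D_{uv},Y\big]=\sum_{t:\ \P(T_{uv}=t\mid D_{uv},Y)>0}\P(T_{uv}=t\mid D_{uv})\le1 .
\]
Equivalently, $\E[\Delta_e\mid D_{uv},Y]\ge\E[\psi(\Delta_e)\mid D_{uv},Y]$.
The event $\{e\in\cI\}$ is determined by $Y$, so we can multiply by its indicator, take expectations and sum over $\{u,v\}$.
\end{proof}

When $np\to\infty$, let $\cB_\lambda$ be the partition of $[n]$ into intervals of length $m=\lceil\lambda/p\rceil$, except for the last one, whose length is in $[m,2m)$.

\begin{proposition}\label{prop:stable}
If $p\to0$ and $np\to\infty$, then
\[
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\frac pn\sum_e\E\big(\ell_e-\ell_e^{\cB_\lambda}\big)^2=0 .
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$, and let $\lambda\ge\lambda_0$ be as in Corollary~\ref{cor:sumrule}.
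Apply that corollary to $G$ and to each $G[B]$. For large $n$, this gives $p\sum_e\E\Delta_e\le2\eps n$.
Similarly, Lemma~\ref{lem:moments}(c) gives $p\sum_e\E\Delta_e^4\le Cn$.
For any $A\ge1$ we have $x^2\le3A\psi(x)+x^4/A^2$, by distinguishing whether $|x|\le A$.
Lemma~\ref{lem:info} then yields
\[
\frac pn\sum_e\E\Delta_e^2\le6A\eps+C/A^2 .
\]
Take $A=\eps^{-1/3}$ and let $\eps\to0$.
\end{proof}

\section{Fluctuations: martingales and local approximation}\label{sec:clt}

\subsection{A criterion for asymptotic normality}

Let $\xi_e:=\mathbf 1_{e\in G}$. We first show that \eqref{eq:ES} gives the right order.

\begin{lemma}\label{lem:lower}
We have $\Var L\ge W/C$.
\end{lemma}

\begin{proof}
Let $k:=\min(n,\lfloor1/p\rfloor)\ge2$, and let $\cB$ be a partition into intervals with lengths in $[k,2k)$.
The set $\cI$ of pairs inside an interval has size at least $nk/4$.
For $e\in\cI$, with probability at least $q^{4k}\ge4^{-4}$, both ends of $e$ are isolated in $G[B]\setminus e$, and then $\ell^\cB_e=\log2$.
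By Lemma~\ref{lem:info}, $\sum_{e\in\cI}\E\ell_e\ge|\cI|/C$.
Projecting $L$ on the orthogonal variables $\xi_e-p$, then using the Cauchy--Schwarz inequality:
\[
\Var L\ge pq\sum_{e\in\cI}(\E\ell_e)^2\ge p|\cI|/C\ge W/C .\qedhere
\]
\end{proof}

Order the pairs in any fixed way, and let $\cF_e$ be generated by the $\xi_g$ with $g$ strictly before $e$.
For a family $\varphi=(\varphi_e)$ of functions of $G$, set
\[
V(\varphi):=pq\sum_e\E[\varphi_e\mid\cF_e]^2 .
\]

\begin{lemma}\label{lem:criterion}
Suppose that $W\to\infty$, and that for every $\eps>0$ there are families $\varphi$ such that
\begin{equation}\label{eq:criterion}
\limsup_{n\to\infty}\frac pW\sum_e\E(\ell_e-\varphi_e)^2\le\eps\qquad\text{and}\qquad\Var V(\varphi)=o(W^2).
\end{equation}
Then $(L-\E L)/\sqrt{\Var L}$ converges in distribution to $\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
We have $L-\E L=\sum_eX_e$, where $X_e:=-(\xi_e-p)\E[\ell_e\mid\cF_e]$ are martingale differences.
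The sum of their conditional variances is $V(\ell)$, and $\E V(\ell)=\Var L$.
By the martingale central limit theorem \cite[Corollary~3.1]{HH80}, it suffices to show that $\sum_e\E X_e^4=o((\Var L)^2)$ and that $V(\ell)/\Var L\to1$ in probability.

The first condition holds by Lemma~\ref{lem:lower}, since $\sum_e\E X_e^4\le p\sum_e\E\ell_e^4\le CW$.
For the second one, let $\eps\le1$.
The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(c) give $\E|V(\ell)-V(\varphi)|\le C\sqrt\eps\,W$ for large $n$.
Together with \eqref{eq:criterion}, this shows that $\E|V(\ell)-\Var L|=o(W)$.
\end{proof}

\subsection{The three regimes}

\begin{proof}[Proof of Theorem~\ref{th:CLT}]
Passing to subsequences, we may assume that $np\to\lambda\in[0,\infty]$.
We check \eqref{eq:criterion} and compute the variance in each case.
By \eqref{eq:Bayes}, the average of $\E\ell_e^4$ over all pairs is at most $C$.

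\paragraph{The case $\lambda=0$:}
Take $\varphi_e:=\log2$, so that $V(\varphi)$ is deterministic.
With probability at least $1-2np$, both ends of $e$ are isolated in $G\setminus e$, and then $\ell_e=\varphi_e$.
By the Cauchy--Schwarz inequality, $p\sum_e\E(\ell_e-\varphi_e)^2=o(W)$.
This gives \eqref{eq:criterion}, and $\Var L=\E V(\ell)\sim(\log2)^2n^2p/2$.

\paragraph{The case $0<\lambda<\infty$:}
Here $W$ has order $n$.
For a uniformly random pair $e$, the DAG $G\cup e$ seen from $e$ converges locally in distribution to two independent copies of $\cT_\lambda$, whose roots are joined by an arc oriented by their labels.
This is $\cT_\lambda$ biased by the degree of the root and seen from a uniform arc at the root, so the conclusion of Theorem~\ref{th:unique} holds for it almost surely.
Given $\delta>0$, we can therefore choose $K,\eta,r,R$ such that $2\cdot4^K\eta\le\delta$, and such that $e$ is regular in $G\cup e$ with probability at least $1-\delta$ for large $n$.

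Let $\varphi_e:=-\log z_e[\Phi^rf^+]$, computed in $G\cup e$, if $e$ is regular, and let $\varphi_e:=0$ otherwise.
Then $0\le\varphi_e\le2K$, and $\varphi_e$ depends only on the $(R+1)$-neighbourhood of $e$ in $G\cup e$.
By \eqref{eq:regular}, the average of $\E(\ell_e-\varphi_e)^2$ over all pairs is at most $\delta^2+C\sqrt\delta$.
This gives the first half of \eqref{eq:criterion}.

For the second half, let $\nabla_g$ denote the change caused by adding the pair $g$ to $G\setminus g$.
Let $U_g$ be the set of vertices within distance $R+1$ of $g$ in $G\setminus g$, and let $\zeta_e$ indicate that $e$ meets $U_g$.
Then $|\nabla_g\varphi_e|\le2K\zeta_e$, so
\[
|\nabla_gV(\varphi)|\le8K^2p\sum_e\E[\zeta_e\mid\cF_e].
\]
For any nonnegative $X\in L^2$, Doob's inequality gives
\[
\E\Big[X\sum_e\E[\zeta_e\mid\cF_e]\Big]=\E\sum_e\zeta_e\,\E[X\mid\cF_e]\le2\|X\|_2\Big\|\sum_e\zeta_e\Big\|_2 .
\]
Since $\sum_e\zeta_e\le n|U_g|$ and $\E|U_g|^2=O(1)$, we get $\|\nabla_gV(\varphi)\|_2=O(np)=O(1)$, uniformly in $g$.
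By the Efron--Stein inequality, $\Var V(\varphi)=O(n^2p)=O(n)$. This proves \eqref{eq:criterion}.

For the variance, let $G_t$ be obtained from $G$ by resampling each $\xi_e$ independently with probability $1-t$.
Expanding $L$ in products of the variables $\xi_e-p$ gives
\[
\Var L=pq\int_0^1\sum_e\E[\ell_e(G)\,\ell_e(G_t)]\,dt .
\]
Replacing $\ell_e$ by $\varphi_e$ changes the right-hand side by $O(\delta^{1/4}n)$.
Mark each arc of $G\cup G_t$ according to whether it belongs to both graphs, to the first only, or to the second only.
Around a uniform pair, this marked graph converges locally to two Galton--Watson trees with Poisson offspring of means $\lambda t$, $\lambda(1-t)$ and $\lambda(1-t)$ for the three marks.
Hence the average of $\E[\varphi_e(G)\varphi_e(G_t)]$ over all pairs converges for each $t$.
By dominated convergence, and letting $\delta\to0$, $\Var L/n$ converges to a limit $\nu_\lambda$ that depends only on $\lambda$.
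It is positive and finite by Lemma~\ref{lem:lower} and \eqref{eq:ES}.

\paragraph{The case $\lambda=\infty$:}
Here $W=n$ for large $n$.
Given $\eps>0$, take $\varphi_e:=\ell_e^{\cB_c}$.
By Proposition~\ref{prop:stable}, the first half of \eqref{eq:criterion} holds for every large enough constant $c$.
The variable $V(\varphi)$ is the sum over $B\in\cB_c$ of the independent variables $V_B:=pq\sum_{e\subset B}\E[\varphi_e\mid\cF_e]^2$.
With $m=\lceil c/p\rceil$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(c) give
\[
\E V_B^2\le p|B|^2\cdot p\sum_{e\subset B}\E\varphi_e^4\le Cpm^3 .
\]
Hence $\Var V(\varphi)\le Cnpm^2=O(nm)=o(n^2)$, which proves \eqref{eq:criterion}.

Finally, let $L':=\sum_{B\in\cB_c}\log\ext(G[B])$.
Adding $e$ changes $L-L'$ by $\varphi_e-\ell_e$, so the Efron--Stein inequality gives $\Var(L-L')\le(\eps+o(1))n$.
The terms of $L'$ are independent.
By the previous case, and by \eqref{eq:ES} for the last interval, $\Var L'\sim\nu_cn$.
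Therefore
\[
\limsup_{n\to\infty}\Big|\sqrt{\Var L/n}-\sqrt{\nu_c}\Big|\le\sqrt\eps\qquad\text{for all large }c .
\]
It follows that $\nu_\infty:=\lim_{c\to\infty}\nu_c$ exists and that $\Var L/n\to\nu_\infty$.
This limit is positive and finite by Lemma~\ref{lem:lower} and \eqref{eq:ES}.
\end{proof}

\section*{Appendix: the two forms of the Bethe entropy}

Let $f$ be a fixed point and let $d_v$ be the degree of $v$.
In \cite{CM22}, the Bethe entropy is written as $\sum_eH(b_e)-\sum_v(d_v-1)H(b_v)$.
Here $H$ is differential entropy, $b_v=z_v^{-1}\prod_{w\in\partial v}\chi_{w\to v}$, and
\[
b_e(x,y)=z_e^{-1}f_{u\to v}(x)f_{v\to u}(y)\mathbf 1_{x<y}\qquad\text{for }e=uv .
\]
The marginals of $b_e$ are $b_u$ and $b_v$. We have $f_{u\to v}=z_eb_u/\chi_{v\to u}$, and symmetrically for $f_{v\to u}$. Hence
\[
H(b_e)=-\log z_e+H(b_u)+H(b_v)+\int_0^1b_u\log\chi_{v\to u}+\int_0^1b_v\log\chi_{u\to v}.
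\]
After summing over all arcs, the integrals at a vertex $v$ add up to $\int_0^1b_v\log(z_vb_v)=\log z_v-H(b_v)$.
This gives \eqref{eq:Bethe}.

\end{document}
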